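\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Temporal Exponent of Steadily Driven Wetting Fronts in Percolation Models of Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To learn what the height autocorrelation function $C(t)$ of a steadily driven wetting front measures, we derive it for the directed percolation depinning model on a sheet pulled at a small speed $V$. We prove that, beyond an avalanche time, $C(t)^2$ lies between constant multiples of $W\min(Vt,W)$, where $W$ is the front width. The temporal exponent is thus exactly $\beta=1/2$, whatever the driving force, and not the quenched Kardar-Parisi-Zhang value with which it has been compared. The $q$th moment has exponent $1/q$, and the saturation time is of order $W/V$. The same law holds for quasistatic isotropic invasion. For every stationary front that does not recede we prove the sharp bound $C(t)^2\le4WVt$.
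\end{abstract}

\maketitle

A liquid soaking into paper, sand or rock advances behind a rough front $h(x,t)$. Its evolution can be described by the width of an initially flat front or, in a steady state of mean speed $V$, by
\begin{equation}
C_q(t)\equiv\langle|h(x,\tau+t)-h(x,\tau)-Vt|^q\rangle^{1/q},\qquad C(t)\equiv C_2(t).
\end{equation}
In ordinary kinetic roughening the two grow with the same exponent $\beta$ \cite{FV}.

Horv\'ath and Stanley \cite{HS} measured $C(t)$ by pulling filter paper into a reservoir so that the front stayed at a height $H$. They found $V\propto H^{-\Omega}$ with $\Omega=1.594$, and proposed the extended dynamic scaling (EDS) form
\begin{equation}
C(t)\sim V^{-\theta_L}{\cal F}(t/t_c),\qquad t_c\sim V^{-(\theta_t+\theta_L)/\beta},
\label{EDS}
\end{equation}
where ${\cal F}(z)\sim z^\beta$ for small $z$ and ${\cal F}$ is constant for large $z$. Their data gave $\beta=0.56\pm0.03$, $\theta_t=0.37$ and $\theta_L=0.48$. They attributed $\beta$ to anisotropic depinning \cite{TKD}, because it is close to the growth exponent of the quenched Kardar-Parisi-Zhang (QKPZ) class. The standard lattice model of that class is directed percolation depinning (DPD), in which a flat front at threshold roughens with exponent $0.63$ \cite{DPD}.

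Later work has been numerical or heuristic. A phase-field model gave $\beta\approx0.85$, with smaller exponents for higher moments \cite{Dube}. A tuned pipe network gave $\beta\approx0.63$ and led Lam and Horv\'ath \cite{LH} to propose $\beta=\Omega(\theta_t+\theta_L)/(\Omega+1)$. This relation amounts to $t_c\sim H/V$ and has been disputed \cite{ADR}. Avalanches were identified as the source of temporal multiscaling \cite{LT,Lopez}. Closest to our result is the cusp of the renormalized disorder correlator, which makes the mean square displacement of the center of mass of a quasistatically driven line linear in the drive, on scales up to the width \cite{Wiese}. For the QKPZ class the evidence for this cusp comes from simulations and perturbation theory \cite{Mukerjee}. The aim of this Letter is to determine $\beta$ rigorously for DPD, for the local height and at nonzero speed, without any scaling assumption.

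We use the bond version of DPD, with a gradient of blocked bonds as in Ref.~\cite{Amaral}, and we let the gradient move. The vertices are the points $(x,y)\in\mathbb Z^2$ with $x+y$ even, and bonds join $(x,y)$ to $(x+1,y\pm1)$. A \emph{path} follows bonds from left to right. The front is a doubly infinite path, with the wet region below it. In the frame of the sheet the reservoir stands at level $w=u+Vt$, where $0<V\le1$ and $u$ is uniform in $[0,2)$. The bonds carry independent quenched thresholds $U_e$, uniform in $(0,1)$. A bond with midpoint at height $y_e$ is \emph{blocked} at $w$ if
\begin{equation}
U_e<g\,(y_e-w).
\label{blocked}
\end{equation}
The density of blocked bonds reaches the directed percolation threshold $p_c$ at the height $H\equiv p_c/g$ above the reservoir. In each time step the cell above every unblocked bond of the front fills, and overhangs are removed:
\begin{equation}
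h(x,t+1)=\max\Big\{h(x,t),\ \max_{x'}\big[h(x',t)+2-|x-x'|\big]\Big\}.
\label{rule}
\end{equation}
Here $x'$ runs over the lower ends of the unblocked bonds of the front.

This rule is nondecreasing in $w$ and preserves the order of two fronts. Indeed, at $x'$ the upper front is either at least $2$ higher or contains the same bond. To construct the steady state, start $N$ steps in the past from the highest horizontal zigzag lying at or below the reservoir level. That zigzag rises by $1$ in its first step, so the present front increases with $N$. A doubly infinite path blocked at $w$ was blocked at all earlier times, so the front lies at or below it. Hence the limit $N\to\infty$ exists. It is a function $\Phi(x,w)\ge w-2$, nondecreasing in $w$, and $h(x,t)=\Phi(x,u+Vt)$ solves Eq.~(\ref{rule}). The height above the reservoir, $X=h-w$, is stationary in $x$ and $t$. We define the width by $W\equiv\langle|X-\langle X\rangle|\rangle$.

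Below, $c$, $K$ and $\varepsilon$ are positive constants independent of $g$, $V$ and $t$, and $c$ and $K$ may change from line to line. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend at most on $q$. Our first result does not depend on the model.

\medskip
\noindent{\bf Theorem 1.} \emph{For any front that never recedes and whose height above the reservoir is stationary with finite variance,}
\begin{equation}
C(t)^2\le4WVt\qquad\text{\emph{for all }}t\ge0 .
\label{ceiling}
\end{equation}
\emph{The constant $4$ is optimal.}
\medskip

Our main result is that DPD attains this bound, up to a constant, all the way to saturation.

\medskip
\noindent{\bf Theorem 2.} \emph{For every sufficiently large $H$ there is a length $\xi=\xi(H)\le KH$ such that, for all $V\le c/\xi$ and all $q\ge1$, the steady state of Eq.~(\ref{rule}) satisfies}
\begin{equation}
C_q(t)^q\asymp W^{q-1}\min(Vt,W)\qquad\text{\emph{for all }}t\ge t_0\equiv K\xi W .
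\label{main}
\end{equation}
\emph{Moreover $|\langle X\rangle-H|\le KW$, $W\le KH^{1-\varepsilon}$, and $W\to\infty$ as $H\to\infty$.}
\medskip

The saturation time is therefore $t_c\asymp W/V$. If $V\propto H^{-\Omega}$ with any $\Omega>1$, as in the experiment, the condition on $V$ holds for large $H$ and the scaling range $t_c/t_0\ge cH^{\Omega-1}$ diverges. Equation~(\ref{main}) then gives $C(t)\asymp W\min(t/t_c,1)^{1/2}$ and $C_q\sim t^{\beta_q}$ before saturation. Writing $W\sim V^{-\theta_L}$, we obtain the EDS exponents
\begin{equation}
\beta=\tfrac12,\qquad\beta_q=1/q,\qquad\theta_t=(1-\theta_L)/2 .
\end{equation}
Thus the exponent in Eq.~(\ref{EDS}) is not the QKPZ growth exponent, even in the standard model of that class. The relation $t_c\sim H/V$ also fails in this model, because $W/H$ vanishes as a power of $H$.

Theorem 1 constrains any non-receding front that obeys Eq.~(\ref{EDS}) as $V\to0$ with $W\sim V^{-\theta_L}$. Setting $t=t_c$ in Eq.~(\ref{ceiling}) gives
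\begin{equation}
(\theta_t+\theta_L)/\beta\ \ge\ 1+\theta_L ,
\label{ineq}
\end{equation}
and Theorem 2 gives equality for DPD. The measured exponents make the two sides $1.52$ and $1.48$, while the relation of Ref.~\cite{LH} would make the left side $1.63$.

The measured $\beta$ lies two error bars above $1/2$. Our model imposes the pressure profile and ignores liquid conservation, so we do not claim that it reproduces the experiment. We also do not determine $\theta_L$, or the form of $C(t)$ for $t<t_0$. Early times can, however, raise a fitted slope. A single step advances $h$ by $0$ or $2$, so $C(1)^2=V(2-V)$, and $C^2/t$ must grow by a factor of order $W$ between $t=1$ and $t_0$.

We now give the proofs, in seven steps. The upper bound comes from the one-sided constraint on the increments, and the lower bound from rapid jumps of size $W$. The same division of labor gives the structure functions of Burgers turbulence \cite{Boritchev}. Most of the work lies in showing that such jumps occur, uniformly in $g$ and $V$.

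(i) We begin with Theorem 1. Put $s=Vt$, $a=X(0)-\langle X\rangle$, $b=X(t)-\langle X\rangle$ and $\Delta=b-a$. Since the front does not recede, $\Delta\ge-s$. We claim that
\begin{equation}
\Delta^2+s\Delta\le2\,(b|b|-a|a|)+2s\,(|a|+|b|).
\end{equation}
For $\Delta\ge0$ this follows from $\Delta^2\le2(b|b|-a|a|)$ and $\Delta\le|a|+|b|$. For $-s\le\Delta<0$ the left side is at most zero, while $a|a|-b|b|\le s(|a|+|b|)$. Because $a$ and $b$ have the same law, averaging gives Eq.~(\ref{ceiling}). A front that jumps by $S$ at intervals $S/V$, with a uniform phase, has $W=S/4$ and $C^2=s(S-s)$ for $s\le S$. This shows that $4$ is optimal.

For general $q\ge1$ let $\psi(z)={\rm sgn}(z)|z|^q$, so that $|\Delta|^q\le2^{q-1}|\psi(b)-\psi(a)|$. The difference $\psi(b)-\psi(a)$ has mean zero, and its negative part is at most $qs(|a|^{q-1}+|b|^{q-1})$. Combining this with the triangle inequality, we find
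\begin{equation}
C_q^q\le\min\big\{2^{q+1}q\,s\,\langle|a|^{q-1}\rangle,\ 2^q\langle|a|^q\rangle\big\}.
\label{upper}
\end{equation}

(ii) Next we reduce Eq.~(\ref{main}) to three properties of the nondecreasing function $Y(w)\equiv\Phi(0,w)$. The process $Y(w+2)-2$ has the same law as $Y(w)$. Suppose that for some even $m\ge4$, some $w_0$ and some $\delta\ge0$:
\begin{itemize}
\item[(a)] $\langle|Y(w_0)|^q\rangle\le K_qm^q$ for every $q$.
\item[(b)] With probability at least $c$, the set $\{w:7m\le Y(w)\le8m\}$ has length at most $\delta$.
\item[(c)] For each even $y\ge10m$, with probability at least $c$, both $Y(w_0+m)>8m$ and $Y(w_0+y)\le5m+y$.
\end{itemize}
We show that then $W\asymp m$ and
\begin{equation}
C_q^q\asymp m^{q-1}\min(s,m)\qquad\text{for }s\ge2\delta .
\label{reduced}
\end{equation}
Here $C_q^q=\langle|D-s|^q\rangle$ with $D=Y(u+s)-Y(u)$, and we regard it as a function of real $s$.

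By (a), monotonicity and periodicity, $\langle|X+w_0|^q\rangle\le K_q'm^q$. This gives $W\le Km$ and, by Eq.~(\ref{upper}), the upper bound in Eq.~(\ref{reduced}).

For the lower bound, first let $2\delta\le s\le m/2$. Let ${\cal N}$ count the even $y$ with $Y(u)<7m+y$ and $Y(u+s)>8m+y$. By periodicity and (b),
\[
\langle{\cal N}\rangle=\tfrac12\int dw\,P\big[Y(w)<7m,\ Y(w+s)>8m\big]\ge\tfrac c2(s-\delta)\ge\tfrac c4s .
\]
If ${\cal N}>0$, then $D>m$, ${\cal N}\le D/2$ and $D-s\ge D/2$. Hence $C_q^q\ge(m/2)^{q-1}\langle{\cal N}\rangle$, as required.

Now let $s\ge10m$. By periodicity we may take $u\in[w_0+m,w_0+m+2)$. Let $y$ be the least even integer with $w_0+y\ge u+s$. Then $y\ge10m$ and $y-s<m+4$. On the event in (c) we have $D-s<-2m+4\le-m$, so $C_1\ge cm$. The triangle inequality $C_1(20s)\le20\,C_1(s)$ extends this bound to all $s\ge m/2$. Since $C_q\ge C_1$ and $2W\ge C_1$, both claims follow.

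(iii) To choose $m$ we need crossing estimates for bonds blocked with a uniform density $p$. Let $A_p(n,m)$ be the probability that $[0,n]\times[0,m]$ contains a blocked path from its left side to its right side, a \emph{lengthwise} crossing. Let $B_p(n,m)$ be the probability that it contains one from bottom to top, a \emph{rising} crossing. A \emph{falling} crossing is the mirror image. Noninteger sides are rounded up. Define the hard and easy crossing probabilities
\[
{\cal H}_p(n,m)=\min\{A_p(3n,m),B_p(n,3m)\},\qquad
{\cal E}_p(n,m)=\max\{A_p(n,3m),B_p(3n,m)\}.
\]
We use the Harris-FKG and van den Berg-Kesten (BK) inequalities \cite{Grimmett}, and four results of Duminil-Copin, Tassion and Teixeira \cite{DTT}. These are their Theorem 2.1, Lemma 2.4, Lemma 3.1, and Theorem 1.3 together with their upper bound on the critical width. With $\gamma=4/5$, and for large boxes, they read:
\begin{itemize}
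\item[(R1)] ${\cal H}_p(n,m)\ge\varphi_0(\min\{A_p(\gamma\epsilon_0n,m),B_p(\epsilon_0n,\gamma m)\})$.
\item[(R2)] $\max\{A_p(n,dm),B_p(dn,m)\}\le\varphi_d(\max\{A_p(n,\frac65m),B_p(\frac65n,m)\})$ for $d>\frac65$.
\item[(R3)] ${\cal E}_p(n,m)<\eta_0$ implies $p<p_c$, and ${\cal H}_p(n,m)>1-\eta_0$ implies $p>p_c$.
\item[(R4)] $A_{p_c}(n,Kn^{1-\varepsilon})\ge c$.
\end{itemize}
The constants $\epsilon_0,\eta_0\in(0,1)$ and the increasing homeomorphisms $\varphi_0,\varphi_d$ of $[0,1]$ do not depend on $p$, $n$ or $m$.

Adapting the balancing argument of Ref.~\cite{DTT}, we claim that for every $p\in(0,1)$ and large $m$ there is an even $n$ with
\begin{equation}
{\cal H}_p(n,m)\ge\varphi\big({\cal E}_p(n,m)\big),
\label{balance}
\end{equation}
where $\varphi=\varphi_0\circ\varphi_d^{-1}$ and $d=3/(\gamma\epsilon_0)$. Put $a_N=A_p(\gamma\epsilon_0N,m)$ and $b_N=B_p(\epsilon_0N,\gamma m)$, which tend to $0$ and $1$ as $N\to\infty$. Let $N$ be the least even integer with $b_N\ge a_N$. It is large, because paths have slope $\pm1$. The number $z=\max\{a_N,b_{N-2}\}$ equals $\min\{a_n,b_n\}$ for $n=N$ or $n=N-2$. For that $n$, (R1) gives ${\cal H}_p(n,m)\ge\varphi_0(z)$. Applying (R2) with sides $(\gamma\epsilon_0N,\gamma m)$ gives ${\cal E}_p(n,m)\le\varphi_d(z)$, which proves the claim.

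Fix $\eta<\min\{\eta_0,1/72\}$, small enough for step (v). Call $p$ \emph{subcritical at scale $m$} if ${\cal E}_p(n,m)\le\eta$ for some even $n$, and \emph{supercritical at scale $m$} if ${\cal H}_p(n,m)\ge1-\eta$ for some even $n$. Locally in $p$ only finitely many $n$ can qualify. These densities therefore form intervals $(0,p_-(m)]$ and $[p_+(m),1)$, and $p_-(m)<p_c<p_+(m)$ by (R3). For each $p$ strictly between, Eq.~(\ref{balance}) supplies an even $n$ with
\begin{equation}
{\cal H}_p(n,m)\ge c_0,\qquad{\cal E}_p(n,m)\le1-c_0,
\label{middle}
\end{equation}
where $c_0>0$ depends only on $\eta$.

Now let $m$ be the largest power of two with $p_+(m)-p_-(m)>10gm$. It exists for small $g$ and diverges as $g\to0$. With $M=2m$, maximality gives $|p_\pm(M)-p_c|\le20gm$. Choose densities
\[
p_-(m)<p\le p_c\le p'=p+10gm<p_+(m),
\]
and let $n$ and $n'$ be their lengths in Eq.~(\ref{middle}). Finally set $w_0=-p/g$, so that $|w_0+H|\le10m$. At $w_0$ the blocked density at height $y$ is $p+gy$. It is at least $p$ for $y\ge0$, at most $p'$ for $y\le10m$, and at least $p_+(M)$ for $y\ge30m$.

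(iv) We next bound the lateral lengths. Let $r_\ell(p)$ be the greatest height reached at $x=\ell$ by blocked paths from $\{0\}\times(-\infty,0]$. Durrett \cite{Durrett} proved that $\langle r_\ell(p_2)\rangle-\langle r_\ell(p_1)\rangle\ge2\ell(p_2-p_1)$ for $p_1<p_2$. Reaching height $km$ requires rising crossings of $k$ disjoint strips, so $\langle r_\ell\rangle\le m/[1-B(\ell,m)]$. Looking for the first crossed box in a downward stack of boxes of height $3m$ gives $\langle r_\ell\rangle\ge-3m/A(\ell,3m)$. Thus
\begin{equation}
2\ell\,(p_2-p_1)\le\frac{m}{1-B_{p_2}(\ell,m)}+\frac{3m}{A_{p_1}(\ell,3m)},
\label{edge}
\end{equation}
and the same holds with $M$ in place of $m$.

A box of size $3n'\times m$ contains $\lfloor3n'/n\rfloor$ disjoint boxes of size $n\times m$. Equation~(\ref{middle}) then gives $(1-c_0)^{\lfloor3n'/n\rfloor}\ge c_0$, so $n'\le Kn$. Equation~(\ref{edge}) for $p$, $p'$ and $\ell=\min(n,n')$ now yields $n'\le K/g$. Also $A_{p_c}(n',3m)\le1-c_0$, so only a bounded number of the boxes in (R4) can be stacked in a height $3m$. Hence $m\le KH^{1-\varepsilon}$.

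Put $p_*=p_-(M)-gm\ge p-21gm$. There is an even $n_*\le K/g$ with
\begin{equation}
{\cal E}_{p_*}(n_*,M)\le\eta .
\label{sub}
\end{equation}
To see this, take a length $n_1$ that makes $p_-(M)$ subcritical at scale $M$. Let $\ell$ be the least even integer with $g\ell\ge2+3/\eta$. If $n_1\le\ell$, use $n_*=n_1$. Otherwise use $n_*=\ell$. In that case $B_{p_-(M)}(3\ell,M)\le\eta$, and Eq.~(\ref{edge}) gives $A_{p_*}(\ell,3M)\le3/(g\ell-2)\le\eta$. We define
\[
\xi=\max(n',n_*)\le KH,\qquad\delta=8V\xi m .
\]

(v) Upper bounds on $Y$ come from blocked paths. Call the block $(i,j)$ \emph{good} at scale $(n,m)$ if there are
\begin{itemize}
\item a lengthwise crossing of $[(2i-1)n,(2i+2)n]\times[2jm,(2j+1)m]$,
\item a rising crossing of $[(2i+1)n,(2i+2)n]\times[2jm,(2j+3)m]$, and
\item a falling crossing of $[(2i+1)n,(2i+2)n]\times[(2j-2)m,(2j+1)m]$.
\end{itemize}
Two paths can exchange their order only at a common vertex. Hence good blocks $(i,j_i)$ with $|j_{i+1}-j_i|\le1$ contain a single blocked path. Consecutive lengthwise crossings either meet, or are joined by the rising crossing when the second is higher and by the falling crossing when it is lower.

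First use blocks at the scale $(n_+,M)$ that makes $p_+(M)$ supercritical. At that density each block is good with probability at least $1-3\eta$, and the dependence has a fixed range. For small $\eta$ the good blocks therefore dominate independent sites of density close to one \cite{LSS}. Such sites in a half plane contain a doubly infinite sequence $(i,j_i)$ with $|j_{i+1}-j_i|\le1$, in which $j_i$ has an exponential tail uniformly in $i$ \cite{Lip}. Taking the half plane $j\ge9$, we obtain a doubly infinite path $\Gamma$ in $y\ge30m$, blocked at $w_0$, with
\begin{equation}
P[\Gamma(x)>km]\le Ke^{-ck}\qquad\text{for every }x .
\label{Gamma}
\end{equation}
Since $Y(w_0)\le\Gamma(0)$, this controls the upper tail in (a).

Next fix $k$ so that $P[\Gamma(x)>2km]\le1/4$, and fix $J\ge1$ with $(2J+1)n>n'$. Both are bounded by constants. Consider the blocks
\[
\big(i,\ 1+\max\{|i|-J,0\}\big),\qquad|i|\le J+k,
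\]
at scale $(n,m)$ and density $p$. If all are good, they contain a path blocked at $w_0$ whose height is at most $5m$ at $x=0$ and exceeds $2km$ at its two ends $x_\pm$. Let $G_-$ be the event that they are good and that some doubly infinite path in $y\ge30m$, blocked at $w_0$, has height at most $2km$ at both $x_\pm$. By Eq.~(\ref{middle}) and FKG, $P[G_-]\ge c$. The pointwise minimum of the two paths is a doubly infinite blocked path, so
\begin{equation}
Y(w_0)\le5m\qquad\text{on }G_- .
\label{low}
\end{equation}
The event $G_-$ involves only bonds in $y\ge0$, and none in $[0,n']\times[6m,9m]$.

(vi) Lower bounds on $Y$ come from the absence of blocked paths. Let $I$ be a segment of the column $x=0$, contained in the left side of a box $Q$ with $|Q|$ vertices. Say that $I$ is \emph{enclosed} in $Q$ if no blocked path starting on $I$ reaches the top, bottom or right side of $Q$. If $I$ is enclosed at $w_1$, then
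\begin{equation}
\text{the set }\{w\ge w_1:(0,Y(w))\in I\}\text{ has length at most }V|Q| .
\label{passage}
\end{equation}
Indeed, whenever the front meets $I$ after $w_1$, following it to the right leads to an unblocked bond in $Q$. At the next step the front leaves the lower end of that bond forever. This can happen at most $|Q|$ times for each value of $w$ modulo $V$, which proves Eq.~(\ref{passage}).

For $j\le7$ let $F_j$ be the event that $\{0\}\times[jm,(j+1)m]$ is enclosed in $[0,n']\times[(j-1)m,(j+2)m]$ at $w_0$. It occurs if this box has no lengthwise crossing, its top third has no rising crossing, and its bottom third has no falling crossing. By Eq.~(\ref{middle}) for $p'$ and FKG, $P[F_j]\ge c_0^3$. For these boxes $V|Q|\le\delta$.

The events $G_-$ and $F_7$ are independent. When both occur, Eq.~(\ref{low}) shows that $Y$ reaches $[7m,8m]$ only after $w_0$. Equation~(\ref{passage}) shows that it then passes through within $\delta$. This proves (b).

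(vii) It remains to show that the front does not lag far behind, although it fills cells at a finite rate. For $j\ge0$ and $k\ge1$ put
\[
I_j=\{0\}\times[-(j+1)M,-jM],\qquad
Q_{j,k}=[0,kn_*]\times[-(j+k+1)M,(k-j)M].
\]
Let $\rho_j$ be the least $k$ for which $I_j$ is enclosed in $Q_{j,k}$ when the blocked bonds are those with $U_e<p_*$.

To bound $\rho_j$, tile the plane by cells $[in_*,(i+1)n_*)\times[lM,(l+1)M)$ and cut a path into pieces. A piece starting in cell $(i,l)$ ends on reaching $x=(i+2)n_*$, $y=(l-1)M$ or $y=(l+2)M$. It contains one of three crossings, each of probability at most $\eta$ by Eq.~(\ref{sub}), and it ends in one of at most $12$ cells. A path from $I_j$ to the top, bottom or right side of $Q_{j,k}$ has at least $\lfloor k/2\rfloor$ complete pieces. The BK inequality gives
\begin{equation}
P[\rho_j>k]\le2\,(36\eta)^{\lfloor k/2\rfloor}\le Ke^{-ck}.
\label{rho}
\end{equation}
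Write $\rho_j^2=1+\sum_{k\ge1}(2k+1){\bf1}[\rho_j>k]$. For fixed $k$, the indicators with $j$ in one residue class modulo $2k+1$ depend on disjoint sets of bonds and are independent. Apply the Marcinkiewicz-Zygmund moment inequality to each class, and sum over the classes and over $k$ using Eq.~(\ref{rho}). For every $r>2$ this gives
\begin{equation}
\Big\langle\Big|\sum_{j=0}^{l}\big(\rho_j^2-\langle\rho_j^2\rangle\big)\Big|^r\Big\rangle\le K_r\,(l+1)^{r/2}.
\label{MZ}
\end{equation}

Let $T_j=\inf\{w:Y(w)>-jM\}$ and $\kappa=8V\xi$. We take $V\xi$ so small that $\kappa\langle\rho_j^2\rangle\le1/4$. Once $w\ge(k-j)M-p_*/g$, every blocked bond of $Q_{j,k}$ has $U_e<p_*$. Since $|Q_{j,k}|\le8k^2\xi M$, Eq.~(\ref{passage}) gives
\[
T_j\le\max\big\{T_{j+1},\ (\rho_j-j)M-p_*/g\big\}+\kappa M\rho_j^2 .
\]
We iterate this from $j=0$ to $j=l$. The bound $Y(w)\ge w-2$ gives $T_{l+1}\le2-(l+1)M$. By Eq.~(\ref{MZ}) and the Borel-Cantelli lemma, the term containing $T_{l+1}$ therefore tends to $-\infty$ almost surely. We are left with
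\begin{equation}
T_0\le MZ-p_*/g,\qquad Z\equiv\sup_{l\ge0}\Big[\rho_l-l+\kappa\sum_{j=0}^l\rho_j^2\Big].
\label{lag}
\end{equation}
Let $\lambda\ge1$ be an integer. If $Z>\lambda$, then for some $l$ either $\rho_l$ or the centered sum in Eq.~(\ref{MZ}) exceeds $(\lambda+l)/4$. Summing over $l$ gives $P[Z>\lambda]\le K_r\lambda^{1-r/2}$.

Now translate the construction down by $(22+2\lambda)m$, and call the translated variable $Z'$. Since $p_*\ge p-21gm$, Eq.~(\ref{lag}) shows that
\begin{equation}
Y(w_0)>-(22+2\lambda)m\qquad\text{on }\{Z'\le\lambda\}.
\label{lagtail}
\end{equation}
As $r$ is arbitrary, this bound and Eq.~(\ref{Gamma}) prove (a).

Finally, fix a constant $\lambda$ with $P[Z'\le\lambda]\ge1/2$. This event forces $\rho_l\le\lambda+l$ for all $l$, so it depends only on bonds below $y=0$. Let $G_+$ be its intersection with the events $F_j$ for $-(22+2\lambda)\le j\le7$. All of these events are favored by unblocking bonds, so $P[G_+]\ge c$ by FKG. Take $V\xi$ so small that $(30+2\lambda)\delta<m$. Equations~(\ref{passage}) and (\ref{lagtail}) then give $Y(w_0+m)>8m$ on $G_+$. This event involves only bonds in $y\le9m$. It is therefore independent of $G_-$ translated upward by an even $y\ge10m$, on which $Y(w_0+y)\le5m+y$. This proves (c).

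Step (ii) now gives $W\asymp m$, and Eq.~(\ref{main}) for $t\ge2\delta/V=16\xi m$. The remaining claims follow from (a), $|w_0+H|\le10m$, $m\le KH^{1-\varepsilon}$ and $m\to\infty$. This completes the proof of Theorem 2.

Does the value $1/2$ depend on anisotropy at all? Consider quasistatic invasion of the triangular lattice, with oblique coordinates $(x,y)\in\mathbb Z^2$ and with sites blocked according to Eq.~(\ref{blocked}). Let $Y(w)$ be the greatest height in column $0$ that is joined to the reservoir by unblocked sites, and put $H=1/(2g)$. This is a moving gradient percolation front, whose width exponent $4/7$ is known \cite{SRG,Nolin}.

\medskip
\noindent{\bf Theorem 3.} \emph{For this front and large $H$, Eq.~(\ref{main}) holds for all $t>0$, with $W=H^{4/7+o(1)}$.}
\medskip

We verify (a)--(c) with $\delta=0$ and $w_0=-H$. The characteristic length $\Lambda(\sigma)$ at densities $\frac12\pm\sigma$ is nonincreasing and equals $\sigma^{-4/3+o(1)}$. Rectangles of bounded aspect ratio and size $R\le K\Lambda$ are crossed by either type of site with probability at least $c$. The majority type crosses them, for any $R$, with probability at least $\max\{c,1-Ke^{-cR/\Lambda}\}$ \cite{Kesten,Nolin}. Let $m$ be the largest even integer with $\Lambda(10gm)\ge m$. Then $m=H^{4/7+o(1)}$ and $\Lambda(20gm)\le2m$.

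For $R\ge20m$, an \emph{arm} consists of vertical crossings of $[r,2r]\times[r,4r]$ and horizontal crossings of $[r,4r]\times[2r,4r]$ for all $r=2^iR$, $i\ge0$, or of the corresponding crossings in another quadrant. At $w_0$, blocked arms in the upper quadrants and unblocked arms in the lower ones each occur with probability at least $\max\{c,1-Ke^{-cR/m}\}$. Joining the two upper arms by a blocked horizontal crossing of $[-2R,2R]\times[R,2R]$ gives $Y(w_0)\le2R$. The corresponding unblocked construction below gives $Y(w_0)\ge-2R$. This proves (a).

Now take $R=20m$. Let $G_-$ require the two upper arms, blocked vertical crossings of $\pm[R,2R]\times[0,4R]$, and a blocked horizontal crossing of $[-2R,2R]\times[0,m]$. It has probability at least $c$ and forces $Y(w_0)\le m$. Independently, with probability at least $c$, an unblocked circuit in $[-m,m]\times[6m,9m]$ surrounds $\{0\}\times[7m,8m]$. This circuit is wet as soon as any site of the segment is wet. When both events occur, $Y$ therefore skips $[7m,8m]$, which proves (b).

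Let $G_+$ require the lower right arm, an unblocked vertical crossing of $[R,2R]\times[-4R,9m]$, and an unblocked horizontal crossing of $[0,2R]\times[8m+1,9m]$. It has probability at least $c$, forces $Y(w_0)>8m$, and involves only sites in $y\le9m$. Independence from the translates of $G_-$ gives (c) as before, and Theorem 3 follows from step (ii).

In summary, we have derived the steady-state height autocorrelation of a slowly driven DPD front up to constant factors, from the time $t_0$ onward. Its exponent is $\beta=1/2$ independently of the driving force, its moments scale with $\beta_q=1/q$, and it saturates once the sheet has moved by about one front width. Isotropic invasion gives the same exponents, so a measurement of $\beta$ in this regime cannot by itself identify anisotropic depinning. For fronts with nonlocal viscous coupling, Eqs.~(\ref{ceiling}) and (\ref{ineq}) still hold as long as the front does not recede. Whether such fronts attain these bounds remains open, and could be tested by plotting $C(t)^2/(WVt)$ against $Vt/W$.

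\end{document}
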